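\documentclass[leqno,twoside,11pt]{amsart}

\usepackage{amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

\title[The bending limit of non-Euclidean plates]
{A short proof of the bending limit for non-Euclidean plates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{74K20, 74B20, 49J45}
\keywords{non-Euclidean plates, Gamma convergence, harmonic replacement,
isometric immersions}

\begin{abstract}
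A thin elastic plate with a prescribed Riemannian metric is in general stressed
in each of its configurations. Lewicka and Pakzad proved that its energy, divided
by the square of the thickness, $\Gamma$-converges to a bending functional on the
$W^{2,2}$ isometric immersions of the mid-plate.

We give a short proof of this theorem which uses neither the geometric rigidity
estimate nor Korn's inequality. Compactness comes from one harmonic replacement
on the whole plate and a pointwise inequality for the Laplacian of the squared
strain. The recovery sequence is a mollification of the Kirchhoff--Love
deformation. The criteria for existence of $W^{2,2}$ isometric immersions follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A flat sheet of gel which shrinks by different amounts at different points
buckles, although no force acts on it \cite{klein}. In the model of \cite{ESK},
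the shrinking endows the sheet with a metric $g$, and the elastic energy penalizes
the failure of a deformation to realize $g$. Lewicka and Pakzad \cite{LP}
identified the $\Gamma$-limit of such energies, for plates of vanishing thickness
$h$ and energy per unit thickness of order $h^2$. Their theorem extends the
derivation of Kirchhoff's theory by Friesecke, James and M\"uller \cite{FJM}.
It was in turn extended to other metrics in \cite{BLS}, and to other slender
bodies in \cite{KS}; see also the monograph \cite{Lbook}.

The proofs known to us all rest on the rigidity estimate of \cite{FJM}:
\begin{equation}\label{FJM}
\min_{R\in SO(3)}\int_{\mathcal U}|\nabla u-R|^2\leq
C_{\mathcal U}\int_{\mathcal U}\dist^2(\nabla u,SO(3)).
\end{equation}
This is a substantial theorem. Its original proof combines truncation, harmonic
approximation, a linearization with Korn's inequality, and a covering argument
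with a weighted Poincar\'e inequality at the boundary; for recent treatments see
\cite{Conti, Borken}. In \cite{LP, BLS} one then freezes the metric on cells of
size $h$, applies (\ref{FJM}) on each cell, glues the resulting matrices, and
projects the glued field on the energy well. The matching upper bound is obtained
from a Lusin-type approximation in $W^{2,2}$ and an analysis of its exceptional set.

In this paper we prove the theorem of \cite{LP}, in the same generality, without
(\ref{FJM}) and without the constructions just listed. Three observations
make this possible.

The first and main one concerns maps $w$ which are harmonic with respect to $g$.
If $w$ is the harmonic replacement of a deformation with energy of order $h^2$,
then its strain $P=(\nabla w)^T\nabla w-g$ satisfies, at distance of order $h$ from
the boundary of the plate:
\begin{equation}\label{idea}
c\,|\nabla^2w|^2\leq \Delta_g|P|^2+C\big(1+h^{-2}\dist^2(\nabla w,SO(3)\sqrt g)\big).
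\end{equation}
One integration by parts then bounds the Hessian of $w$, with the optimal power of
$h$, along the whole plate at once. Second, such an interior bound is all that is
needed. The lower bound depends only on the part of the strain which is odd in the
thin variable, and this part is identified by a local computation. Third, in two
dimensions, mollifying a $W^{1,2}$ field at the scale $h$ changes it by $o(h)$ in
$L^2$ and keeps it uniformly close to its original range. This yields the recovery
sequence.

Several ingredients are borrowed. The use of the Piola identity to obtain
harmonicity goes back to Reshetnyak \cite{Resh}. Lipschitz truncation followed by
harmonic replacement is the opening move of the proof of (\ref{FJM}) in \cite{FJM}.
Its version for $\Delta_g$ appears in \cite[Section 3]{LP}, where it serves to show
that the infimum of the energy on a fixed non-Euclidean body is positive; see also
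\cite{CDM}. A Bochner identity for the trace of $P$ is used in \cite{FJM}
(compare Remark \ref{rem_trace}), and interior estimates of derivatives in terms of
the strain are the theme of John's work on shells \cite{John}. We have not found
(\ref{idea}) in the literature. The Taylor expansion in the lower bound and the form
of the recovery ansatz are those of \cite{FJM, LP}. The uniform closeness of
mollifications to the target is an observation of Schoen and Uhlenbeck \cite{SU}.
For the special density $\dist^2$ no uniform closeness is needed, and a direct
recovery sequence was given in \cite{KS}.

\section{Overview of the main results}

Let $\Omega\subset\R^2$ be a bounded, connected, open Lipschitz set, and let
$\Omega^h=\Omega\times(-h/2,h/2)$, with points $x=(x',x_3)$. For
$F\in\R^{3\times3}$ we write $F_{tan}$ for its upper left $2\times2$ block, and for
$T\in\R^{2\times 2}$ we write $T^*$ for its completion by zeros to a $3\times3$
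matrix. Given a metric $[g_{\alpha\beta}]$, smooth and positive definite on
$\bar\Omega$, put:
$$g(x')=[g_{\alpha\beta}(x')]^*+e_3\otimes e_3,\qquad A=\sqrt g,\qquad
\F(x')=SO(3)A(x').$$
The energy density is a Borel function
$W:\bar\Omega\times\R^{3\times3}\to[0,\infty]$ such that:
\begin{itemize}
\item[(W1)] $W(x',RF)=W(x',F)$ for $R\in SO(3)$, and $W(x',A(x'))=0$,
\item[(W2)] $W(x',F)\geq c\dist^2(F,\F(x'))$ with a constant $c>0$,
\item[(W3)] $W$ is $\mathcal C^2$ near the compact set
$\{(x',F);~x'\in\bar\Omega,~F\in\F(x')\}$.
\end{itemize}
These are the assumptions of \cite{LP}, where the Lipschitz regularity of
$\partial\Omega$ and the uniformity of (W3) up to the boundary are likewise used.
No upper bound on $W$ is assumed away from the wells. Define:
\begin{gather*}
I^h(u)=\frac1h\int_{\Omega^h}W(x',\nabla u)~\mathrm dx
\qquad\forall u\in W^{1,2}(\Omega^h,\R^3),\\
\Q_3(x')(F)=\nabla_F^2W(x',A(x'))(F,F),\qquad
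\Q_2(x')(T)=\min\{\Q_3(x')(F);~F_{tan}=T\}.
\end{gather*}
We often omit the argument $x'$. An \emph{isometric immersion} is a map
$y\in W^{2,2}(\Omega,\R^3)$ with $(\nabla y)^T\nabla y=[g_{\alpha\beta}]$ a.e.
Its normal, second fundamental form and bending energy are:
$$\vec n=\frac{\partial_1y\times\partial_2y}{\det A},\qquad
\Pi=(\nabla y)^T\nabla\vec n,\qquad
\mathcal I(y)=\frac1{24}\int_\Omega\Q_2\big(A_{tan}^{-1}\Pi\big)~\mathrm dx'.$$
Here $|\vec n|=1$ and $\vec n\in W^{1,2}$, because $\nabla y\in W^{1,2}\cap L^\infty$.
The matrix $\Pi$ is symmetric, as
$\Pi_{\alpha\beta}=-\partial^2_{\alpha\beta}y\cdot\vec n$.

The next two statements form the main result of \cite{LP} (Theorems 2.4 and 2.5 there).

\begin{theorem}\label{th_lower}
Let $h\to0$ and let $u^h\in W^{1,2}(\Omega^h,\R^3)$ satisfy $I^h(u^h)\leq Ch^2$. Set
$y^h(x)=u^h(x',hx_3)-\fint_{\Omega^h}u^h$. Then, along a subsequence:
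\begin{itemize}
\item[(i)] $y^h\to y$ strongly in $W^{1,2}(\Omega^1,\R^3)$, where
$y=y(x')$ belongs to $W^{2,2}(\Omega,\R^3)$.
\item[(ii)] $y$ is an isometric immersion, and
$Q=[\partial_1y,\partial_2y,\vec n]\in\F(x')$ a.e. in $\Omega$.
\item[(iii)] $\liminf_{h\to0}h^{-2}I^h(u^h)\geq\mathcal I(y)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th_upper}
Each isometric immersion $y$ admits deformations $u^h\in W^{1,2}(\Omega^h,\R^3)$ such
that $u^h(x',hx_3)\to y$ strongly in $W^{1,2}(\Omega^1,\R^3)$ and
$\lim_{h\to0}h^{-2}I^h(u^h)=\mathcal I(y)$.
\end{theorem}

Since Theorem \ref{th_lower} applies to any subsequence, the two theorems
immediately give:

\begin{corollary}
On $W^{1,2}(\Omega^1,\R^3)$, the functionals $y\mapsto h^{-2}I^h(y(x',x_3/h))$
$\Gamma$-converge to $\mathcal I$, extended by $+\infty$ outside the set of isometric
immersions. If this set is nonempty, then approximate minimizers converge, up to
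translations and subsequences, to a minimizer of $\mathcal I$.
\end{corollary}

We also recover the geometric consequences in \cite[Theorem 2.6]{LP}. Below, $\kappa$
is the Gaussian curvature of $[g_{\alpha\beta}]$.

\begin{theorem}\label{th_imm}
Let $m_h=h^{-2}\inf I^h$. Then:
\begin{itemize}
\item[(i)] An isometric immersion exists if and only if $m_h$ stays bounded as $h\to0$.
\item[(ii)] An isometric immersion with values in $\R^2$ exists if and only if
$m_h\to0$. For simply connected $\Omega$, this is equivalent to $\kappa\equiv0$.
\item[(iii)] If $\kappa\not\equiv0$, then $\liminf_{h\to0}m_h>0$.
\end{itemize}
\end{theorem}

Simple connectivity is needed in the last sentence of (ii), as a conical metric on
an annulus shows. The two auxiliary theorems of \cite{LP} on bodies of fixed size
(Theorems 2.2 and 2.3 there) are neither used nor reproved here.

\medskip

Besides basic properties of Sobolev spaces, our proofs use two classical facts.
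The first is a consequence of the Hardy--Littlewood maximal theorem. The second is
the interior regularity estimate for the linear operator:
$$\Delta_gf=\frac1{\det A}\,\partial_i\big((\det A)\,g^{ij}\partial_jf\big),
\qquad [g^{ij}]=g^{-1},$$
which we apply to vectors and matrices entry by entry.

\begin{itemize}
\item[(T)] \emph{Lipschitz truncation} (\cite{Liu}, in the form of
\cite[Proposition A.1]{FJM}). Let $D\subset\R^3$ be a bounded Lipschitz domain. For
$u\in W^{1,2}(D,\R^3)$ and $\lambda>0$ there is $v\in W^{1,\infty}(D,\R^3)$ with:
$$\|\nabla v\|_{L^\infty}\leq C_D\lambda,\qquad
\int_D|\nabla u-\nabla v|^2\leq C_D\int_{\{|\nabla u|>\lambda\}}|\nabla u|^2.$$
\item[(E)] \emph{Interior estimate} (\cite[Theorem 8.10]{GT}, with scaling and the
Sobolev and Poincar\'e inequalities). A $W^{1,2}$ solution of $\Delta_gw=0$ in a ball
$B(x,r)\subset\Omega^1$ is smooth, and with $C$ depending only on $g$:
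$$|\nabla w(x)|+r|\nabla^2w(x)|\leq C\Big(\fint_{B(x,r)}|\nabla w|^2\Big)^{1/2}.$$
\end{itemize}
Throughout, $c$ and $C$ are positive constants independent of $h$.

\section{Harmonic replacement in a thin plate}

For $\delta\in(0,1/2)$, let $U_\delta=\{x\in\Omega^h;~\dist(x,\partial\Omega^h)>\delta h\}$.

\begin{lemma}\label{lem_main}
Let $0<h<1$ and let $u\in W^{1,2}(\Omega^h,\R^3)$ satisfy
$\int_{\Omega^h}\dist^2(\nabla u,\F)\leq\Lambda h^3$. Then there is a smooth
$w:\Omega^h\to\R^3$ such that:
\begin{equation}\label{main}
\int_{\Omega^h}|\nabla u-\nabla w|^2\leq Ch^3,\qquad
\int_{U_\delta}|\nabla^2w|^2\leq C_\delta h\quad\forall\delta\in(0,1/2).
\end{equation}
The constants depend only on $\Omega$, $g$, $\Lambda$ and, where indicated, on $\delta$.
\end{lemma}

\begin{proof}
{\bf 1.} We first find $v:\Omega^h\to\R^3$ with:
\begin{equation}\label{trunc}
\|\nabla v\|_{L^\infty}\leq C,\qquad \int_{\Omega^h}|\nabla u-\nabla v|^2\leq Ch^3.
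\end{equation}
Extend $u$ by repeated even reflections to a map $\tilde u$ on $\Omega\times\R$, which
is $2h$-periodic in $x_3$. Let $D=\Omega\times(-1,1)$ and $\lambda=2\max|A|$, so that
$|F|>\lambda$ implies $|F|\leq2\dist(F,\F)$. As $D$ meets at most $C/h$ layers, the
integral of $|\nabla\tilde u|^2$ over $D\cap\{|\nabla\tilde u|>\lambda\}$ is at most
$Ch^2$. By (T) there is $\tilde v$ with $|\nabla\tilde v|\leq C$ and
$\int_D|\nabla\tilde u-\nabla\tilde v|^2\leq Ch^2$. Now $D$ contains at least $c/h$
disjoint layers $\Omega^h+2khe_3$, $k\in\mathbb Z$. One of them contributes at most
$Ch^3$ to the last integral, and $v=\tilde v(\cdot+2khe_3)$ satisfies (\ref{trunc}).

\smallskip

{\bf 2.} Let $w$ solve $\Delta_gw=0$ in $\Omega^h$ with
$z=v-w\in W^{1,2}_0(\Omega^h,\R^3)$. Test this equation with $z$, and use the Piola
identity $\operatorname{div}\cof\nabla v=0$:
$$c\int_{\Omega^h}|\nabla z|^2\leq\int_{\Omega^h}(\det A)(\nabla z)g^{-1}:\nabla z
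=\int_{\Omega^h}\big((\det A)(\nabla v)g^{-1}-\cof\nabla v\big):\nabla z.$$
The polynomial $F\mapsto(\det A)Fg^{-1}-\cof F$ vanishes on $\F$, since
$\cof(RA)=(\det A)RA^{-1}$. As $\nabla v$ is bounded, the last bracket is at most
$C\dist(\nabla v,\F)$ in norm. Hence $\int_{\Omega^h}|\nabla z|^2\leq Ch^3$, which
gives the first bound in (\ref{main}). In particular:
\begin{equation}\label{eta}
\int_{\Omega^h}\eta^2\leq Ch,\qquad\mbox{where}\quad \eta=1+h^{-1}\dist(\nabla w,\F).
\end{equation}

\smallskip

{\bf 3.} From now on the constants may depend on $\delta$. For $x\in U_{\delta/2}$,
the ball $B=B(x,\delta h/2)$ lies in $\Omega^h$ and
$\int_B|\nabla w|^2\leq2\int_B|\nabla v|^2+2\int_{\Omega^h}|\nabla z|^2\leq Ch^3$.
Let $P=(\nabla w)^T\nabla w-g$. By (E), and since $F^TF=g$ on $\F$:
\begin{equation}\label{crude}
|\nabla w|\leq C,\qquad|\nabla^2w|\leq C/h,\qquad|P|\leq Ch\eta
\qquad\mbox{in } U_{\delta/2}.
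\end{equation}
We claim that, in the same set:
\begin{equation}\label{two}
|\nabla^2w|\leq C\big(|\nabla P|+\eta\big),\qquad
|P:\Delta_gP|\leq C\eta\big(1+|\nabla^2w|\big).
\end{equation}
Indeed, Christoffel's formula:
\begin{equation}\label{christoffel}
2\,\partial^2_{ij}w\cdot\partial_kw=\partial_i(g+P)_{jk}+\partial_j(g+P)_{ik}
-\partial_k(g+P)_{ij}
\end{equation}
gives $|(\nabla w)^T\partial^2_{ij}w|\leq C(1+|\nabla P|)$. Comparing $\nabla w$ with a
nearest element of $\F$, whose inverse is bounded, we have for all $\xi\in\R^3$:
$$|\xi|\leq C|(\nabla w)^T\xi|+C\dist(\nabla w,\F)\,|\xi|.$$
For $\xi=\partial^2_{ij}w$ the last term is at most $C\eta$ by (\ref{crude}), which
proves the first inequality in (\ref{two}). Next, differentiating $\Delta_gw=0$ gives
$|\Delta_g\partial_iw|\leq C(1+|\nabla^2w|)$. By the product rule and (\ref{crude}):
$$|\Delta_gP|\leq C\big(1+|\nabla^2w|^2\big)\leq Ch^{-1}\big(1+|\nabla^2w|\big),$$
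and the second inequality follows from $|P|\leq Ch\eta$.

\smallskip

{\bf 4.} By (\ref{two}), Young's inequality and $\eta\geq1$, we get in $U_{\delta/2}$:
$$\tfrac12\Delta_g|P|^2=g^{kl}\,\partial_kP:\partial_lP+P:\Delta_gP
\geq c|\nabla^2w|^2-C\eta^2.$$
Mollifying the indicator of $U_{3\delta/4}$ at the scale $\delta h/8$ produces a
nonnegative $\phi\in\mathcal C_c^\infty(U_{\delta/2})$ with $\phi\leq1$, $\phi=1$ on
$U_\delta$ and $|\Delta_g\phi|\leq Ch^{-2}$. Multiply the above inequality by
$\phi\det A$ and integrate by parts twice. In view of (\ref{crude}) and (\ref{eta}):
\[
\int_{U_\delta}|\nabla^2w|^2\leq C\int_{U_{\delta/2}}\big(h^{-2}|P|^2+\eta^2\big)
\leq C\int_{\Omega^h}\eta^2\leq Ch.\qedhere
\]
\end{proof}

\begin{remark}\label{rem_trace}
For $g=\mathrm{Id}$ one has $\frac12\Delta(\operatorname{tr}P)=|\nabla^2w|^2$, which is
the identity used in \cite{FJM}. Being linear in $P$, it only gives
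$\int_{U_\delta}|\nabla^2w|^2\leq C_\delta$. This loss is repaired in \cite{FJM} by
linearizing around a rotation. Working with $|P|^2$ avoids the loss, so that no
rotation has to be selected.
\end{remark}

\section{A lemma on the quadratic forms}

\begin{lemma}\label{lem_Q}
For $T\in\R^{2\times2}$ we have:
\begin{equation}\label{Q2}
\Q_2(T)=\min\big\{\Q_3(F);~\sym(AF)_{tan}=\sym(A_{tan}T)\big\}
\geq c\,|\sym(A_{tan}T)|^2.
\end{equation}
Moreover $\Q_2(T)=\Q_3(T^*+b\otimes e_3)$ for a vector $b=b(x',T)\in\R^3$ which is
linear in $T$ and continuous in $x'\in\bar\Omega$.
\end{lemma}

\begin{proof}
Since $A$ minimizes $W$, the form $\Q_3$ is nonnegative. For skew $K$ we have
$W(e^{tK}A)=0$, so $\Q_3(KA)=0$. The matrices $KA$ are exactly those $F$ with
$\sym(AF)=0$, and therefore $\Q_3(F)$ depends only on $\sym(AF)$. For small $t$, (W2)
gives $W(A+tF)\geq c|(A+tF)^T(A+tF)-g|^2$, whence $\Q_3(F)\geq c|\sym(AF)|^2$.

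By the block form of $A$:
$$\{T^*+b\otimes e_3;~b\in\R^3\}\subset\{F;~F_{tan}=T\}\subset
\{F;~\sym(AF)_{tan}=\sym(A_{tan}T)\}.$$
The matrices $\sym(Ab\otimes e_3)$ exhaust the symmetric matrices with zero tangential
block. Thus $\sym(AF)$, and hence $\Q_3(F)$, has the same range on all three sets.
Finally, $b\mapsto\Q_3(T^*+b\otimes e_3)$ is a quadratic polynomial with positive
definite leading part, so it has a unique minimizer, linear in $T$ and continuous
in $x'$.
\end{proof}

\section{Convergence of deformations and the odd part of the strain
- a proof of Theorem \ref{th_lower}}

{\bf 1.} By (W2), Lemma \ref{lem_main} applies to $u^h$ and yields maps $w^h$. On
$\Omega^1$ define:
$$F^h(x)=\nabla u^h(x',hx_3)=\big[\partial_1y^h,\partial_2y^h,h^{-1}\partial_3y^h\big],
\qquad M^h(x)=\nabla w^h(x',hx_3).$$
Let $V=\omega\times(-t,t)$ with $\omega\subset\subset\Omega$ open and $0<t<1/2$. For
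$h$ small, (\ref{main}) with $\delta=1/2-t$ gives:
\begin{equation}\label{rescaled}
\int_{\Omega^1}|F^h-M^h|^2\leq Ch^2,\qquad
\int_V|\partial_1M^h|^2+|\partial_2M^h|^2+h^{-2}|\partial_3M^h|^2\leq C_t,
\end{equation}
where $C_t$ does not depend on $\omega$. By Rellich's theorem, a subsequence of $M^h$,
and so of $F^h$, converges in $L^2_{loc}(\Omega^1)$ to a field $Q=Q(x')$. Since
$\dist(F^h,\F)\to0$ in $L^2(\Omega^1)$, we have $Q\in\F$ a.e. and the functions
$|F^h|^2$ are equi-integrable. Therefore:
\begin{equation}\label{strong}
F^h\to Q\qquad\mbox{strongly in } L^2(\Omega^1).
\end{equation}
Taking $t=1/4$ in (\ref{rescaled}) bounds $\int_\omega|\nabla Q|^2$ independently of
$\omega$, so $Q\in W^{1,2}(\Omega)$.

By (\ref{strong}) and the Poincar\'e inequality, $y^h$ converges in
$W^{1,2}(\Omega^1)$ to a map $y(x')$ with $\partial_\alpha y=Qe_\alpha$ for
$\alpha=1,2$. Hence $y$ is an isometric immersion. As $Q^TQ=g$ and $\det Q>0$, the
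column $Qe_3$ is the positively oriented unit normal $\vec n$. This proves (i) and (ii).

\medskip

{\bf 2.} Pass to a subsequence realizing the lower limit in (iii). Choose measurably a
point $R^h(x)A$ of $\F(x')$ nearest to $F^h(x)$, and write:
$$F^h=R^h(A+hG^h).$$
Then $|G^h|=h^{-1}\dist(F^h,\F)$, so we may assume that $G^h\rightharpoonup G$ weakly in
$L^2(\Omega^1)$. The indicators $\chi_h$ of the sets $\{|G^h|\leq h^{-1/2}\}$ tend to
$1$ in measure, so also $\chi_hG^h\rightharpoonup G$. By (W1), (W3) and Taylor's formula,
$h^{-2}W(x',F^h)\geq\frac12\Q_3(\chi_hG^h)-o(1)|G^h|^2$, with $o(1)$ uniform in $x$.
Weak lower semicontinuity gives:
\begin{equation}\label{lsc}
\liminf_{h\to0}h^{-2}I^h(u^h)\geq\frac12\int_{\Omega^1}\Q_3(G)
\geq\frac12\int_{\Omega^1}\Q_3(G_\odd).
\end{equation}
Here $f_\ev$ and $f_\odd$ denote the even and odd parts of a field $f$ in the variable
$x_3$. The last inequality holds because the mixed term of $\Q_3(G_\ev+G_\odd)$ is odd.

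\medskip

{\bf 3.} It remains to identify $G_\odd$. Taking odd parts in
$(F^h)^TF^h=g+2h\sym(AG^h)+h^2(G^h)^TG^h$, we obtain:
\begin{equation}\label{odd}
\sym\Big((F^h_\ev)^T\,h^{-1}F^h_\odd\Big)
=\sym(AG^h_\odd)+\frac h2\big((G^h)^TG^h\big)_\odd.
\end{equation}
Fix $V$ as in step 1. Since $\|M^h_\odd\|_{L^2(V)}\leq\|\partial_3M^h\|_{L^2(V)}$,
the fields $h^{-1}F^h_\odd$ are bounded in $L^2(V)$ by (\ref{rescaled}). Their first
two columns are the derivatives $\partial_1$, $\partial_2$ of:
$$h^{-1}y^h_\odd(x)=\int_0^{x_3}F^h_\ev(x',s)e_3~\mathrm ds,$$
which converges in $L^2(\Omega^1)$ to $x_3\vec n$ by (\ref{strong}). Hence
$h^{-1}F^h_\odd e_\alpha\rightharpoonup x_3\partial_\alpha\vec n$ weakly in $L^2(V)$,
while $F^h_\ev e_\alpha\to\partial_\alpha y$ strongly. The last term in (\ref{odd})
tends to $0$ in $L^1$. Passing to the limit in the tangential block of (\ref{odd}),
and recalling that $V$ was arbitrary, we find:
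$$\sym(AG_\odd)_{tan}=x_3\Pi\qquad\mbox{a.e. in }\Omega^1.$$
By (\ref{Q2}), $\Q_3(G_\odd)\geq x_3^2\Q_2(A_{tan}^{-1}\Pi)$. As
$\int_{-1/2}^{1/2}x_3^2=\frac1{12}$, (iii) follows from (\ref{lsc}). \qed

\section{Mollification at the scale of the thickness - a proof of Theorem \ref{th_upper}}

{\bf 1.} Let $Q=[\partial_1y,\partial_2y,\vec n]$. Then $Q^TQ=g$ and $\det Q>0$, so
$R=QA^{-1}\in SO(3)$. With $b=b(x',A_{tan}^{-1}\Pi)$ from Lemma \ref{lem_Q}, define the
$L^2$ fields:
$$d=Rb,\qquad N=[\partial_1\vec n,\partial_2\vec n,d].$$
Since $R^T=A^{-1}Q^T$ and $\vec n\cdot\partial_\alpha\vec n=0$, we have
$R^TN=(A_{tan}^{-1}\Pi)^*+b\otimes e_3$, and thus:
\begin{equation}\label{optimal}
\Q_3(R^TN)=\Q_2(A_{tan}^{-1}\Pi).
\end{equation}
Extend $y$, $\vec n$ and $d$ to elements of $W^{2,2}(\R^2)$, $W^{1,2}(\R^2)$ and
$L^2(\R^2)$, and extend $Q$ and $N$ by the same formulas. Let
$\rho_h=h^{-2}\rho(\cdot/h)$, where $\rho$ is a smooth radial probability density
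supported in the unit disc. Convolving in $x'$ only, we put:
$$u^h=\rho_h*\Big(y+x_3\vec n+\frac{x_3^2}2d\Big).$$
The field $F^h(x)=\nabla u^h(x',hx_3)$ is then given on $\Omega^1$ by:
\begin{equation}\label{grad}
F^h=\rho_h*Q+hx_3\,\rho_h*N+\frac{h^2x_3^2}2\big[\nabla(\rho_h*d),0\big].
\end{equation}

\medskip

{\bf 2.} The Fourier multipliers $(\hat\rho(h\xi)-1)/|h\xi|$ and $h\xi\hat\rho(h\xi)$
are uniformly bounded and tend to $0$ pointwise, the first one because
$\nabla\hat\rho(0)=0$. By Plancherel's theorem, $h^{-1}(\rho_h*Q-Q)$ and
$h\nabla(\rho_h*d)$ tend to $0$ in $L^2$. Consequently:
\begin{equation}\label{H}
H^h=h^{-1}(F^h-Q)\to x_3N\qquad\mbox{strongly in } L^2(\Omega^1).
\end{equation}
In particular $F^h\to Q$, and so $u^h(x',hx_3)\to y$ in $W^{1,2}(\Omega^1)$.

\medskip

{\bf 3.} Fix $x'\in\Omega$ and let $B=B(x',h)\subset\R^2$. By the Cauchy--Schwarz
inequality, the last two terms in (\ref{grad}) are bounded by $C\|N\|_{L^2(B)}$. For
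a.e. $z'\in B\cap\Omega$ the matrix $Q(z')\in\F(z')$ lies within $Ch$ of $\F(x')$, and
$|B\cap\Omega|\geq ch^2$ since $\Omega$ is Lipschitz. Averaging over $z'$ and using the
Poincar\'e inequality on $B$, we get:
$$\dist\big(\rho_h*Q(x'),\F(x')\big)\leq Ch+C\fint_B|\rho_h*Q(x')-Q(z')|~\mathrm dz'
\leq Ch+C\|\nabla Q\|_{L^2(B)}.$$
By absolute continuity of the integral, $\dist(F^h,\F)\to0$ uniformly in $\Omega^1$.
Therefore, for small $h$, (W1) and (W3) yield:
$$h^{-2}W(x',F^h)\leq Ch^{-2}\dist^2(F^h,\F)\leq C|H^h|^2,$$
and the left hand sides are equi-integrable by (\ref{H}). Along any subsequence on
which (\ref{H}) holds a.e., Taylor's formula gives:
$$h^{-2}W(x',F^h)=h^{-2}W(x',A+hR^TH^h)\to\tfrac12x_3^2\,\Q_3(R^TN)\qquad\mbox{a.e.}$$
Vitali's theorem and (\ref{optimal}) now imply that $h^{-2}I^h(u^h)\to\mathcal I(y)$. \qed

\section{Energy scaling and immersability - a proof of Theorem \ref{th_imm}}

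Assertion (i) follows from Theorem \ref{th_upper}, and from Theorem \ref{th_lower}
applied to approximate minimizers.

An isometric immersion into a plane has $\Pi=0$, so its existence implies $m_h\to0$ by
Theorem \ref{th_upper}. Conversely, assume only that $\liminf m_h=0$. Theorem
\ref{th_lower} provides an isometric immersion $y$ with $\mathcal I(y)=0$. By
(\ref{Q2}) and the symmetry of $\Pi$, we get $\Pi=0$. Since also
$\vec n\cdot\partial_\alpha\vec n=0$, the normal $\vec n$ is constant, and $y$ takes
values in a plane. This proves the first equivalence in (ii).

For an isometric immersion into a plane, Christoffel's formula (\ref{christoffel})
becomes $\partial^2_{\alpha\beta}y=\Gamma^\gamma_{\alpha\beta}\partial_\gamma y$, with
the smooth Christoffel symbols of $[g_{\alpha\beta}]$. By iteration $y$ is smooth, so
$\kappa\equiv0$. Together with the previous paragraph, this proves (iii). Finally, a
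metric with $\kappa\equiv0$ on a simply connected domain is classically induced by a
smooth map into $\R^2$. The same equation shows that its second derivatives are
bounded, so it belongs to $W^{2,2}$. This completes the proof of (ii). \qed

\end{document}
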